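# Minimizers and sharp rigidity for best Sobolev inequalities, for all 1 < p < n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_\Omega(T)$ be the infimum of $\|\nabla u\|_{L^p(\Omega)}$ over functions with critical volume norm $1$ and critical trace norm $T$. Maggi and Villani proved in 2005 that balls minimize $\Phi_\Omega(T)$ in a natural range of $T$, and asked whether equality at a single $T$ forces $\Omega$ to be a ball. This rigidity, and the existence of minimizers for all $T>0$, were known for bounded $C^2$ domains when $n>2p$. We remove the restriction from both results. Minimizers exist on every bounded $C^{1,\alpha}$ domain with $\alpha>1/3$. Rigidity holds for every bounded connected Lipschitz domain, in a quantitative form with the optimal exponent.

## 1. Introduction

Throughout, $n\ge2$, $1<p<n$, and
$$p'=\frac p{p-1},\qquad q=\frac{np}{n-p},\qquad r=\frac{(n-1)p}{n-p},\qquad \gamma=\frac{n-p}{p-1}.$$
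Thus $p<r<q$, $r=q-q/n$ and $(r-1)p'=q$. For a nonempty open set $\Omega\subset\mathbb R^n$ with Lipschitz boundary, put
$$E_\Omega(u)=\int_\Omega|\nabla u|^p,\qquad V_\Omega(u)=\int_\Omega|u|^q,\qquad A_\Omega(u)=\int_{\partial\Omega}|u|^r .$$
An omitted subscript always means $\Omega$. The *best Sobolev inequality* of $\Omega$ is the function
$$\Phi_\Omega(T)=\inf\{E(u)^{1/p}:\ V(u)=1,\ A(u)=T^r\}.$$
It is invariant under rigid motions and dilations of $\Omega$.

Let $B$ be the unit ball and $H=\{x_n>0\}$. Write $I(\Omega)=\mathcal H^{n-1}(\partial\Omega)/|\Omega|^{(n-1)/n}$ for the isoperimetric ratio, and set $T_B=I(B)^{1/r}$.

### Previous results

Maggi and Villani [MV] proved that $\Phi_\Omega\ge\Phi_B$ on $[0,T_B]$. Maggi and Neumayer [MN] determined $\Phi_H$, extending the case $p=2$ due to Carlen and Loss [CL], and proved $\Phi_\Omega\le\Phi_H$. Two basic questions remained (see [MNT, §1.2]).

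1. When is $\Phi_\Omega(T)$ attained?
2. If $\Phi_\Omega(T)=\Phi_B(T)$ for one $T\in(0,T_B)$, must $\Omega$ be a ball?

The second question was posed in [MV, §1.9]. By [MV], the answer is yes if $\Omega$ is connected and $\Phi_\Omega(T)$ is attained. The same paper gives unbounded and disconnected counterexamples, so the question concerns bounded connected domains.

To our knowledge, the best previous results are those of Maggi, Neumayer and Tomasetti [MNT]:

- If $\Omega$ is bounded and $C^2$, and **$n>2p$**, then $\Phi_\Omega(T)$ is attained for every $T>0$. If $\Omega$ is also connected, Question 2 has a positive answer.
- If $\Omega$ is bounded and $C^1$, there are generalized minimizers, which may carry one boundary concentration. If $\Omega$ is also connected and $\Phi_\Omega=\Phi_B$ on a **whole interval** $(0,T_*)$, then $\Omega$ is a ball.

The condition $n>2p$ excludes every $p$ in the plane, and it excludes $p=2$ in dimensions $3$ and $4$. The recent papers [FLZ, N] treat compactness and stability on the half-space.

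### New results

**Theorem A.** *Let $1<p<n$, and let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^{1,\alpha}$ boundary, where $\frac13<\alpha\le1$. For every $T>0$, the infimum $\Phi_\Omega(T)$ is attained and $\Phi_\Omega(T)<\Phi_H(T)$. Every minimizing sequence has a subsequence converging strongly in $W^{1,p}(\Omega)$.*

If $\Omega$ is bounded, connected and Lipschitz, the trace and Poincaré inequalities give a constant $\Lambda<\infty$ such that
$$\int_{\partial\Omega}\zeta\le\Lambda\int_\Omega|\nabla\zeta|\quad\text{for all Lipschitz }\zeta\ge0\text{ with }|\{\zeta>0\}\cap\Omega|\le\tfrac12|\Omega|.\tag{1.1}$$
This condition is scale invariant.

**Theorem B.** *Let $1<p<n$ and $0<T<T_B$. Let $\Omega$ be a bounded connected Lipschitz domain, with $\Lambda$ as in (1.1). There is $c=c(n,p,T,\Lambda)>0$ such that*
$$\Phi_\Omega(T)^p-\Phi_B(T)^p\ \ge\ c\,\min\{1,\ I(\Omega)-I(B)\}.\tag{1.2}$$
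*In particular, if $\Phi_\Omega(T)=\Phi_B(T)$ for one $T\in(0,T_B)$, then $\Omega$ is a ball.*

Theorem B answers Question 2 for all bounded connected Lipschitz domains and all exponents. The linear rate in (1.2) is optimal (Section 6). We do not know whether $C^1$ regularity suffices in Theorem A.

### Method

Theorem A adapts the scheme that Tang, Li and Li [TLL], following Chen and Tang [CT], used for a critical Kirchhoff equation. There a nonlocal term couples the weak limit to the bubble. They add to the energy the least cost of a bubble compatible with the weak limit, and obtain the compactness threshold from this auxiliary functional. They then superpose a bubble on its minimizer and use the favourable sign of the interaction to pass strictly below the threshold. For such interaction gains in local problems, see [Ta].

Here the coupling comes from the two constraints. With $\mathcal E$ the bubble energy defined in Section 2, the auxiliary functional is
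$$\mathcal J(u)=E(u)+\mathcal E\big(1-V(u),\,T^r-A(u)\big).$$
This is the relaxed energy of [MNT]. In [MNT] a hole is cut in $u$ and a truncated bubble is inserted; the condition $n>2p$ enters through the cut-off.

We superpose an *uncut* bubble $W$ on $u$ by taking $\max(u,W)$. The interaction energy is then exactly $-E(\min(u,W))$, which has the right sign for every $p$. An exact identity for the energy of the bubble (Lemma 1) replaces the mean curvature expansion of [MNT].

For connected $C^{1,\alpha}$ domains, Theorem A and [MV] already answer Question 2. Theorem B needs a separate argument. We start from the transport proof of [CNV, MV] and show that almost optimal functions are bounded below outside a small set. This lets us remove the weight from the transport inequality and recover the isoperimetric deficit. The use of a trace constant in a transport stability proof goes back to [FiMP].

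## 2. Quoted results

For $v>0$ and $a\ge0$, let
$$\mathcal E(v,a)=v^{p/q}\,\Phi_H\big(a^{1/r}v^{-1/q}\big)^p.$$
This is the infimum of $E_H$ under the constraints $V_H=v$ and $A_H=a$.

**(F1)** [MN, Theorems 1.1 and 1.2]. The function $\mathcal E$ is continuous on $(0,\infty)^2$. For $v,a>0$, the infimum is attained by a function
$$U=bN^{-(n-p)/p},\qquad N=\kappa+|y|^{p'},\qquad y=x-te_n,\tag{2.1}$$
where $b>0$, $\kappa\in\{-1,0,1\}$, $t\in\mathbb R$, and $N>0$ on $\overline H$.

Moreover, $\mathcal E(v,0)=S^pv^{p/q}$, where $S$ is the sharp Sobolev constant of $\mathbb R^n$. By the Aubin–Talenti theorem, $S$ is attained on $\mathbb R^n$ by (2.1) with $\kappa=1$ and $t=0$.

**(F2)** For $v_i>0$ and $a_i\ge0$,
$$\mathcal E(v_1+v_2,a_1+a_2)\le\mathcal E(v_1,a_1)+\mathcal E(v_2,a_2).$$
This is clear if $a_1=a_2=0$. Otherwise it is the elementary non-strict form of [N, Theorem 1.3].

**(F3)** [MNT, Lemma 2.1]. Let $\Omega$ be bounded and $C^1$, and let $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$. Along a subsequence, there is an at most countable family of pairs $v_i>0$, $a_i\ge0$ with
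$$\lim V(u_k)=V(u)+\sum v_i,\qquad \lim A(u_k)=A(u)+\sum a_i,$$
$$\lim E(u_k)\ge E(u)+\sum\mathcal E(v_i,a_i).$$

**(F4)** [MV]. For $0<T<T_B$, the infimum $\Phi_B(T)$ is attained by $g(y)=b(\kappa+|y|^{p'})^{-(n-p)/p}$ for some $b,\kappa>0$.

**(F5)** [Br, Mc]. If $\rho_0,\rho_1$ are compactly supported probability densities, there is a convex function $\varphi$ whose gradient pushes $\rho_0\,dx$ forward to $\rho_1\,dx$. Its Alexandrov Hessian satisfies $\rho_0=\rho_1(\nabla\varphi)\det\nabla^2\varphi$ a.e. on $\{\rho_0>0\}$.

## 3. The uncut bubble

In Sections 3 and 4, $\Omega$ is as in Theorem A. The constants $c,C>0$ do not depend on the parameters $\varepsilon,\xi,\eta$ introduced below.

Choose a ball that contains $\Omega$ and whose boundary touches $\partial\Omega$. After a rigid motion,
$$0\in\partial\Omega,\qquad \Omega\subset B_R(Re_n)\subset H.$$
In a small cylinder about $0$ we have $\Omega=\{x_n>h(x')\}$, where $h\in C^{1,\alpha}$, $h\ge0$, $h(0)=0$, $\nabla h(0)=0$ and $|\nabla h|\le1$. Put $\Omega_\varepsilon=\varepsilon^{-1}\Omega\subset H$, and let $\nu$ be its outer unit normal.

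Fix $U$ as in (2.1), and define
$$\lambda=(p-1)\kappa(b\gamma)^pb^{-q},\qquad \sigma=-\frac{p-1}{n-1}\,t(b\gamma)^pb^{-r},\qquad \psi=\frac{p-1}{n-1}(b\gamma)^pN^{1-n}.$$
For a domain $G$, let $L_G=E_G-\lambda V_G-\sigma A_G$. Direct differentiation gives
$$|\nabla U|^p=(b\gamma)^pN^{-n}|y|^{p'},\qquad |\nabla U|^{p-2}\nabla U=-(b\gamma)^{p-1}N^{-n/p'}y.$$
Hence $-p\Delta_pU=q\lambda U^{q-1}$ in $H$, and $-p|\nabla U|^{p-2}\partial_nU=r\sigma U^{r-1}$ on $\partial H$. In other words,
$$L_H'(U)\phi=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^n).\tag{3.1}$$

We also have
$$|\nabla U|^p-\lambda U^q=\psi-\operatorname{div}(\psi y),\qquad -\sigma U^r=t\psi.\tag{3.2}$$
Indeed, both sides of the first identity equal $(b\gamma)^pN^{-n}\big(|y|^{p'}-(p-1)\kappa\big)$, and the second follows from $U^r=b^rN^{1-n}$.

On $\overline H$ we have $N\asymp(1+|x|)^{p'}$. Since $(n-1)p'=n+\gamma$, it follows that
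$$\psi\asymp(1+|x|)^{-n-\gamma},\qquad |\nabla U|^p+U^q+U^r+|\nabla (U^r)|+(1+|x|)|\nabla\psi|\le C\psi.\tag{3.3}$$

We measure the difference between $\Omega_\varepsilon$ and $H$ by two nonnegative quantities:
$$D(\varepsilon)=\int_{H\setminus\Omega_\varepsilon}\psi,\qquad X(\varepsilon)=\int_{\partial\Omega_\varepsilon}\psi\,(1+\nu_n).$$

**Lemma 1.**

(a) *As $\varepsilon\to0$, we have $D(\varepsilon)\to0$ and $D(\varepsilon)\ge c(\varepsilon+\varepsilon^\gamma)$.*

(b) *As $\varepsilon\to0$, we have $X(\varepsilon)=o(D(\varepsilon))$.*

(c) *For every $\varepsilon>0$,*
$$L_H(U)-L_{\Omega_\varepsilon}(U)=D(\varepsilon)+\varepsilon D'(\varepsilon)-tX(\varepsilon).$$

(d) *Along some sequence $\varepsilon\to0$,*
$$L_{\Omega_\varepsilon}(U)\le L_H(U)-(1-o(1))D(\varepsilon).$$

*Proof.* (a) Each point of $H$ lies in $\Omega_\varepsilon$ for small $\varepsilon$, so $D\to0$ by dominated convergence. The set $H\setminus\Omega_\varepsilon$ contains both
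$$\{|x'|<1,\ 0<x_n<\varepsilon|x'|^2/(2R)\}\qquad\text{and}\qquad H\cap\{|x|>2R/\varepsilon\}.$$
By (3.3), these sets contribute at least $c\varepsilon$ and $c\varepsilon^\gamma$ respectively.

(b) Let $x'$ be near $0$. Moving a small distance $s$ in the direction $-\nabla h(x')$ and using $h\ge0$ gives
$$0\le h(x')-s|\nabla h(x')|+Cs^{1+\alpha}.$$
The choice $s=(|\nabla h(x')|/(2C))^{1/\alpha}$ yields $|\nabla h|^{1+1/\alpha}\le Ch$. Now $1+1/\alpha<4$ and $\nabla h(0)=0$. So for each $\eta>0$ there is $\rho>0$ such that
$$|\nabla h|^2\le\eta\sqrt h\qquad\text{on }\{|x'|<\rho\}.$$

Put $h_\varepsilon(x')=h(\varepsilon x')/\varepsilon$. On the graph of $h_\varepsilon$ over $\{|x'|<\rho/\varepsilon\}$, the measure $(1+\nu_n)\,d\mathcal H^{n-1}$ has density
$$\sqrt{1+|\nabla h_\varepsilon|^2}-1\le|\nabla h_\varepsilon|^2\le\eta\sqrt{\varepsilon h_\varepsilon}\le\eta(\varepsilon+h_\varepsilon)$$
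with respect to $dx'$.

The region $0<x_n<h_\varepsilon(x')$ under this graph lies in $H\setminus\Omega_\varepsilon$. Since $h_\varepsilon\le|x'|$, we have $\psi\asymp(1+|x'|)^{-n-\gamma}$ on the closure of that region. The graph therefore contributes at most $C\eta(\varepsilon+D)$ to $X$.

The rest of $\partial\Omega_\varepsilon$ has area at most $C\varepsilon^{1-n}$ and lies in $\{|x|\ge c_\rho/\varepsilon\}$. It contributes at most $C_\rho\varepsilon^{1+\gamma}$. By (a), $\limsup X/D\le C\eta$, and $\eta$ is arbitrary.

(c) The divergence theorem gives $\int_{\partial\Omega_\varepsilon}\psi=X-\int_{\Omega_\varepsilon}\partial_n\psi$. Using (3.2) and $x=y+te_n$, we obtain
$$L_{\Omega_\varepsilon}(U)=\int_{\Omega_\varepsilon}\big(\psi-\operatorname{div}(\psi x)\big)+tX.$$
In the same way, $L_H(U)=\int_H(\psi-\operatorname{div}(\psi x))$. By (3.3), we may differentiate $D(\varepsilon)=\int_{H\setminus\Omega}\varepsilon^{-n}\psi(x/\varepsilon)\,dx$ under the integral sign. This gives
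$$\varepsilon D'(\varepsilon)=-\int_{H\setminus\Omega_\varepsilon}\operatorname{div}(\psi x),$$
and (c) follows.

(d) Since $D>0$ and $D(0+)=0$, the mean value theorem gives arbitrarily small $\varepsilon$ with $D'(\varepsilon)>0$. Now apply (b) and (c). ∎

## 4. Proof of Theorem A

For nonnegative $u,W\in W^{1,p}(\Omega)$ and each $Z\in\{E,V,A\}$, we have the lattice identity
$$Z(\max(u,W))=Z(u)+Z(W)-Z(\min(u,W)).\tag{4.1}$$
The next lemma shows that the overlap $\min(u,W)$ has a negligible effect on the constraints.

**Lemma 2.** *Fix $0\le u\in W^{1,p}(\Omega)$, $x_0\in\overline\Omega$ and $C_0>0$. Consider all $m\in W^{1,p}(\Omega)$ with*
$$0\le m\le C_0\min\{u,\ \varepsilon^{\gamma/p}|x-x_0|^{-\gamma}\}.$$
*As $\varepsilon\to0$, uniformly in such $m$,*
$$V(m)+A(m)\to0\qquad\text{and}\qquad V(m)+A(m)=o\big(E(m)+\varepsilon^\gamma\big).$$

*Proof.* The bound on $m$ passes to its trace, so the first claim follows by dominated convergence.

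Let $\Omega'$ be a union of small balls, one in each of the finitely many components of $\Omega$, at positive distance from $x_0$. The Sobolev, trace and Poincaré inequalities give
$$V(m)^{p/q}+A(m)^{p/r}\le C\Big(E(m)+\int_{\Omega'}m^p\Big)\le C\big(E(m)+\varepsilon^\gamma\big).$$
Since $p/q<1$ and $p/r<1$, the second claim follows from the first. ∎

We correct the constraints by the following observation.

**(C)** *Let $F$ be an $\mathbb R^2$-valued $C^1$ map near $0\in\mathbb R^2$, with invertible differential at $0$. Let $R_\varepsilon$ be continuous maps that tend to $0$ uniformly near $0$. Then, for small $\varepsilon$, there is $\xi=\xi_\varepsilon\to0$ with*
$$F(\xi)+R_\varepsilon(\xi)=F(0),\qquad |\xi|\le C|R_\varepsilon(\xi)|.$$

To see this, apply Brouwer's theorem to $\xi\mapsto F^{-1}(F(0)-R_\varepsilon(\xi))$ on a small closed disc.

**Proposition 3.** *Let $u\in W^{1,p}(\Omega)$, $v>0$ and $a\ge0$, with $A(u)+a>0$. Then there is $w\in W^{1,p}(\Omega)$ such that*
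$$V(w)=V(u)+v,\qquad A(w)=A(u)+a,\qquad E(w)<E(u)+\mathcal E(v,a).$$

*Proof.* Replacing $u$ by $|u|$, we may assume $u\ge0$.

**Case 1: $a>0$.** Position $\Omega$ as in Section 3, and let $U$ be the minimizer for $\mathcal E(v,a)$ given by (F1).

*Step 1: a family of bubbles.* Choose nonnegative functions $\phi_1\in C_c^\infty(H)$ and $\phi_2\in C_c^\infty(\mathbb R^n)$ with $\phi_1\not\equiv0$ and $\phi_2|_{\partial H}\not\equiv0$. For small $\xi\in\mathbb R^2$, the function
$$U^\xi=U+\xi_1\phi_1+\xi_2\phi_2$$
is positive on $\overline H$. The map $F(\xi)=(V_H(U^\xi),A_H(U^\xi))$ is $C^1$, and $F(0)=(v,a)$. Its differential at $0$ is triangular with positive diagonal entries.

For $Z\in\{E,V,A\}$, set $\Delta_Z(\xi)=Z_{\Omega_\varepsilon}(U^\xi)-Z_H(U^\xi)$. Then
$$\Delta_E=-\int_{H\setminus\Omega_\varepsilon}|\nabla U^\xi|^p,\qquad \Delta_V=-\int_{H\setminus\Omega_\varepsilon}(U^\xi)^q,$$
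and, by the divergence theorem,
$$\Delta_A=\int_{H\setminus\Omega_\varepsilon}\partial_n\big((U^\xi)^r\big)+\int_{\partial\Omega_\varepsilon}(U^\xi)^r(1+\nu_n).$$
The functions $|\nabla U^\xi|^p$, $(U^\xi)^q$, $(U^\xi)^r$ and $\partial_n((U^\xi)^r)$, and their first $\xi$-derivatives, are bounded by $C\psi$. This follows from (3.3) and the compact support of the $\phi_i$. Writing $D=D(\varepsilon)$ and using Lemma 1(b), we obtain
$$|\Delta_Z(\xi)|\le CD,\qquad |\Delta_Z(\xi)-\Delta_Z(0)|\le C|\xi|D.\tag{4.2}$$

*Step 2: the constraints.* On $\Omega$, define
$$W(x)=\varepsilon^{-(n-p)/p}U^\xi(x/\varepsilon),\qquad w=\max(u,W),\qquad m=\min(u,W).$$
By scaling, $Z_\Omega(W)=Z_{\Omega_\varepsilon}(U^\xi)$. Since $U^\xi\le C|x|^{-\gamma}$, we have $W\le C\varepsilon^{\gamma/p}|x|^{-\gamma}$, so Lemma 2 applies to $m$. By (4.1),
$$(V(w),A(w))=(V(u),A(u))+F(\xi)+R_\varepsilon(\xi),$$
where
$$R_\varepsilon(\xi)=\big(\Delta_V(\xi)-V(m),\ \Delta_A(\xi)-A(m)\big).$$
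The map $R_\varepsilon$ is continuous. It tends to $0$ uniformly by (4.2) and Lemma 2.

Choose $\xi=\xi_\varepsilon$ by (C). Then $w$ satisfies both constraints exactly. Since $\varepsilon^\gamma\le CD$, we also have
$$|\xi|\le C\big(D+E(m)\big).\tag{4.3}$$

*Step 3: the energy.* Because the constraints hold exactly, (4.1) gives
$$\begin{aligned}E(w)-E(u)-\mathcal E(v,a)&=L_\Omega(w)-L_\Omega(u)-L_H(U)\\&=\big[L_{\Omega_\varepsilon}(U^\xi)-L_{\Omega_\varepsilon}(U)\big]+\big[L_{\Omega_\varepsilon}(U)-L_H(U)\big]-L_\Omega(m).\end{aligned}$$
By (4.2) and (3.1), the first bracket equals
$$L_H(U^\xi)-L_H(U)+O(|\xi|D)=o(|\xi|).$$
Along the sequence of Lemma 1(d), the second bracket is at most $-(1-o(1))D$. By Lemma 2, $L_\Omega(m)=E(m)+o(D+E(m))$. Together with (4.3), this gives
$$E(w)-E(u)-\mathcal E(v,a)\le-(1-o(1))\big(D+E(m)\big)<0$$
for small $\varepsilon$ in that sequence.

**Case 2: $a=0$.** Now $A(u)>0$. Translate so that $0\in\Omega$. Let $U$ be the Aubin–Talenti function centred at $0$, normalized so that $V_{\mathbb R^n}(U)=v$ and $E_{\mathbb R^n}(U)=\mathcal E(v,0)$. Put $W(x)=\varepsilon^{-(n-p)/p}U(x/\varepsilon)$.

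We have $W\le C\varepsilon^{\gamma/p}|x|^{-\gamma}$, and $|\nabla U|^p\asymp|x|^{-n-\gamma}$ at infinity. Since $\Omega$ is a bounded neighbourhood of $0$,
$$E(W)\le\mathcal E(v,0)-c\varepsilon^\gamma,\qquad V(W)=v+O(\varepsilon^{\gamma q/p}),\qquad A(W)=O(\varepsilon^{\gamma r/p}).$$

Let $w$ and $m$ be the maximum and the minimum of $(1+\xi_1)u$ and $(1+\xi_2)W$. By (4.1), $(V(w),A(w))=F(\xi)+R_\varepsilon(\xi)$, where now
$$F(\xi)=\big((1+\xi_1)^qV(u)+(1+\xi_2)^qv,\ \ (1+\xi_1)^rA(u)\big).$$
By Lemma 2, the continuous remainder $R_\varepsilon$ tends to $0$ uniformly and is $o(E(m)+\varepsilon^\gamma)$. The differential of $F$ at $0$ is invertible because $vA(u)>0$.

By (C), the constraints hold for some $\xi=o(E(m)+\varepsilon^\gamma)$ with $\xi\to0$. For this $\xi$,
$$\begin{aligned}E(w)&=(1+\xi_1)^pE(u)+(1+\xi_2)^pE(W)-E(m)\\&\le E(u)+\mathcal E(v,0)-c\varepsilon^\gamma-E(m)+C|\xi|.\end{aligned}$$
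This is less than $E(u)+\mathcal E(v,0)$ for small $\varepsilon$. ∎

**Proof of Theorem A.** Proposition 3 with $u=0$, $v=1$ and $a=T^r$ gives $\Phi_\Omega(T)<\Phi_H(T)$.

Let $(u_k)$ be a minimizing sequence. It is bounded in $W^{1,p}(\Omega)$, so we may assume that $u_k\rightharpoonup u$ and that (F3) holds.

Suppose that the family $(v_i,a_i)$ is nonempty, and set
$$v=\sum v_i=1-V(u)>0,\qquad a=\sum a_i=T^r-A(u).$$
Apply (F2) to the partial sums and pass to the limit using (F1). This gives $\mathcal E(v,a)\le\sum\mathcal E(v_i,a_i)$, and hence
$$\mathcal J(u)=E(u)+\mathcal E(v,a)\le\Phi_\Omega(T)^p.$$
Proposition 3 then produces $w$ with $V(w)=1$, $A(w)=T^r$ and $E(w)<\Phi_\Omega(T)^p$. This is impossible.

So the family is empty, and $u$ satisfies both constraints. Thus $u$ is a minimizer and $E(u_k)\to E(u)$. Uniform convexity of $L^p$ and Rellich's theorem give $u_k\to u$ in $W^{1,p}(\Omega)$. ∎

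## 5. Proof of Theorem B

Rescale so that $|\Omega|=1$. In this section, constants depend only on $n,p,T,\Lambda$, and level sets are taken in $\Omega$.

Let $\zeta\ge0$ be Lipschitz with $|\{\zeta>0\}|\le\frac12$. Then
$$\|\zeta\|_{n/(n-1)}\le C\|\nabla\zeta\|_1,\qquad \|\zeta\|_q\le C\|\nabla\zeta\|_p.\tag{5.1}$$
The first inequality follows from (1.1) and the $BV$ Sobolev inequality for the zero extension of $\zeta$. The second follows by applying the first to $\zeta^r$ and using Hölder's inequality.

Take $g$ from (F4), and put
$$G=\Phi_B(T)=\|\nabla g\|_{L^p(B)}>0,\qquad Y=\Big(\int_Bg^q|y|^{p'}\Big)^{1/p'}.$$
The field $-|\nabla g|^{p-2}\nabla g$ is a positive constant multiple of $g^{r-1}y$. The divergence theorem and the equality case of Hölder's inequality therefore give
$$n\int_Bg^r=T^r-r\int_Bg^{r-1}\nabla g\cdot y=T^r+rGY.\tag{5.2}$$

For $f\in W^{1,p}(\Omega)$ with $V(f)=1$, define
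$$\delta=\delta(f)=A(f)-T^r+\frac{rGY}{p}\Big(\frac{E(f)}{G^p}-1\Big).$$
We will prove
$$\delta(f)\ge c\min\{1,\ I(\Omega)-I(B)\}.\tag{5.3}$$
Restricting to $A(f)=T^r$ and taking the infimum then gives (1.2). The rigidity statement follows from the equality case of the isoperimetric inequality.

Since $\delta(f)=\delta(|f|)$ and $\delta$ is continuous on $W^{1,p}(\Omega)$, we may assume that $f$ is Lipschitz and positive on $\overline\Omega$.

### Step 1. Two consequences of transport

By (F5), let $\nabla\varphi$ push $f^q1_\Omega\,dx$ forward to $g^q1_B\,dy$. We may take $\varphi$ convex and $1$-Lipschitz on $\mathbb R^n$. Indeed, replace it by the supremum of its tangent affine functions at those points of $\Omega$ where $\nabla\varphi\in B$; this does not change it on $\Omega$.

Put $J=\det\nabla^2\varphi$. Then $J=f^q/g(\nabla\varphi)^q$ a.e. in $\Omega$, so
$$\int_\Omega J=|B|,\qquad \int_\Omega f^rJ^{1/n}=\int_Bg^r,\qquad \int_\Omega f^q|\nabla\varphi|^{p'}=Y^{p'}.\tag{5.4}$$

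Define a linear functional on Lipschitz functions by
$$\mathcal P(\zeta)=\int_{\partial\Omega}\zeta-\int_\Omega\nabla\varphi\cdot\nabla\zeta-n\int_\Omega J^{1/n}\zeta.$$
We claim that
$$\mathcal P(\zeta)\ge0\qquad\text{whenever }\zeta\ge0.\tag{5.5}$$
The mollifications $\varphi_k$ of $\varphi$ are convex and satisfy $|\nabla\varphi_k|\le1$. Hence
$$\int_\Omega\zeta\,\Delta\varphi_k\le\int_{\partial\Omega}\zeta-\int_\Omega\nabla\varphi_k\cdot\nabla\zeta.$$
Almost everywhere, $\nabla\varphi_k\to\nabla\varphi$ and $0\le\Delta\varphi_k\to\operatorname{tr}\nabla^2\varphi\ge nJ^{1/n}$. Fatou's lemma gives (5.5).

Now set
$$\mathsf a=\frac{|\nabla f|}{G},\qquad \mathsf b=\frac{f^{r-1}|\nabla\varphi|}{Y},\qquad \mathcal Y=\frac{\mathsf a^p}{p}+\frac{\mathsf b^{p'}}{p'}-\mathsf a\mathsf b\ge0.$$
By (5.2) and (5.4), we have $\int_\Omega\mathsf b^{p'}=1$ and
$$\mathcal P(f^r)\le A(f)-T^r+rGY\Big(\int_\Omega\mathsf a\mathsf b-1\Big).$$
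Therefore
$$\mathcal P(f^r)+rGY\int_\Omega\mathcal Y\le\delta.\tag{5.6}$$
Both terms on the left are nonnegative.

Let $K=G(2p/Y)^{1/(p-1)}$ and $\Sigma=\{|\nabla f|>Kf^{q/p}\}$. Since $|\nabla\varphi|\le1$, on $\Sigma$ we have $\mathsf a^{p-1}\ge2p\,\mathsf b$, and so $\mathcal Y\ge\mathsf a^p/(2p)$. Thus (5.6) gives
$$\mathcal P(f^r)\le\delta,\qquad \beta:=\int_\Sigma|\nabla f|^p\le C\delta.\tag{5.7}$$

### Step 2. The median of $f$ is bounded below

Let $M>0$ be a median of $f$, so that $\{f>M\}$ and $\{f<M\}$ both have measure at most $\frac12$. For $j\ge0$, put
$$\ell_j=2^jM,\qquad m_j=\ell_j^q\,|\{f>\ell_j\}|,\qquad \beta_j=\int_{\Sigma\cap\{\ell_j<f<\ell_{j+1}\}}|\nabla f|^p.$$
Then $\sum\beta_j\le\beta$. The function $\zeta_j=\min\{(f-\ell_j)_+,\ell_j\}$ satisfies
$$\|\zeta_j\|_q^q\ge2^{-q}m_{j+1},\qquad \|\nabla\zeta_j\|_p^p\le2^qK^pm_j+\beta_j.$$
By (5.1),
$$m_{j+1}\le C_1(m_j+\beta_j)^{q/p}.$$

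Fix $\theta>0$ so small that $C_1(2\theta)^{q/p-1}\le\frac12$ and $(1+3\cdot2^q)\theta<1$. If $\beta>\theta$, then $\delta\ge c$ by (5.7), and (5.3) holds. So assume from now on that $\beta\le\theta$.

We claim that $M^q>\theta$. Suppose not. Then $m_0\le\theta$, and induction gives
$$m_{j+1}\le\tfrac12(m_j+\beta_j)\le\theta\qquad\text{for all }j\ge0.$$
Only finitely many $m_j$ are nonzero, so summing gives $\sum m_j\le2m_0+\beta\le3\theta$. But then
$$1=\int_\Omega f^q\le M^q+2^q\sum_j m_j\le(1+3\cdot2^q)\theta<1,$$
a contradiction.

### Step 3. The set where $f$ is small

Write $\mu(\ell)=|\{f<\ell\}|$. Splitting the integral along $\Sigma$ and using Hölder's inequality, we get
$$\int_{\{f<\ell\}}|\nabla f|\le K\ell^{q/p}\mu(\ell)+\beta^{1/p}\mu(\ell)^{1/p'}.\tag{5.8}$$
We claim that there is a constant $s\in(0,\frac12\theta^{1/q}]$ such that
$$\mu(s)\le s^{-q}\beta.\tag{5.9}$$

We use De Giorgi's iteration. Suppose (5.9) fails for some $s$ in this range. Then, for $s\le\ell\le2s$, the right side of (5.8) is at most $(2^{q/p}K+1)s^{q/p}\mu(\ell)$.

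Put $s_j=s(1+2^{-j})$ and $\mu_j=\mu(s_j)$. By Step 2, $s_j<M$, so (5.1) applies to $(s_j-f)_+$. This function is at least $2^{-j-1}s$ on $\{f<s_{j+1}\}$. Hence
$$\mu_{j+1}^{(n-1)/n}\le C_2\,2^j\,s^{q/p-1}\mu_j,$$
with $C_2$ independent of $s$.

Fix $s$ so small that $C_2s^{q/p-1}\le2^{1-n}$. Since $\mu_0\le1$, induction gives $\mu_j\le2^{-nj}$. Thus $\mu(s)=0$, which contradicts the failure of (5.9). This proves the claim.

Combining (5.7), (5.8) and (5.9), we obtain
$$\int_{\{f<s\}}|\nabla f|\le C\delta.\tag{5.10}$$

### Step 4. Removing the weight

Let $\zeta=\min\{f/s,1\}^r$. Since $\zeta\le s^{-r}f^r$, the positivity (5.5) and the bound (5.7) give
$$\mathcal P(\zeta)\le s^{-r}\mathcal P(f^r)\le C\delta.$$
By (5.10), $\int_\Omega|\nabla\zeta|\le C\delta$. The function $1-\zeta$ vanishes outside $\{f<s\}$, which has measure at most $\frac12$. So (1.1) gives $\int_{\partial\Omega}(1-\zeta)\le C\delta$. Therefore
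$$\begin{aligned}I(\Omega)=\mathcal H^{n-1}(\partial\Omega)&=\int_{\partial\Omega}(1-\zeta)+\mathcal P(\zeta)+\int_\Omega\nabla\varphi\cdot\nabla\zeta+n\int_\Omega J^{1/n}\zeta\\&\le C\delta+n\Big(\int_\Omega J\Big)^{1/n}.\end{aligned}$$
By (5.4), the last term equals $n|B|^{1/n}=I(B)$. This proves (5.3), and with it Theorem B. ∎

## 6. Stability of the domain, and sharpness

The Fraenkel asymmetry $\operatorname{asym}(\Omega)$ is the infimum of $|\Omega\triangle B'|/|\Omega|$ over balls $B'$ with $|B'|=|\Omega|$. It is at most $2$. The quantitative isoperimetric inequality [FuMP] states that
$$I(\Omega)-I(B)\ge c(n)\operatorname{asym}(\Omega)^2.$$

**Corollary C.** *Under the hypotheses of Theorem B,*
$$\Phi_\Omega(T)^p-\Phi_B(T)^p\ge c(n,p,T,\Lambda)\operatorname{asym}(\Omega)^2.$$
*Neither the exponent $2$ here nor the exponent $1$ in (1.2) can be lowered.*

*Proof.* The inequality follows from (1.2) and [FuMP].

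For sharpness, let $Q_\tau=\operatorname{diag}(e^\tau,e^{-\tau},1,\dots,1)$ and consider the ellipsoids $Q_\tau B$. For small $\tau$ they satisfy (1.1) with a common $\Lambda$, and $\operatorname{asym}(Q_\tau B)\ge c|\tau|$. Hence $I(Q_\tau B)-I(B)\ge c\tau^2$.

Let $f$ be radial on $B$. Passing to $f\circ Q_\tau^{-1}$ on $Q_\tau B$ preserves $V$, and multiplies $E$ and $A$ respectively by
$$k(\tau)=\frac1{\mathcal H^{n-1}(\partial B)}\int_{\partial B}|Q_\tau^{-1}\omega|^p\,d\omega,\qquad l(\tau)=\frac{I(Q_\tau B)}{I(B)}.$$
Both functions are smooth and even, so both equal $1+O(\tau^2)$.

Fix a radial, nonnegative, nonzero $\phi\in C_c^\infty(B)$. By the inverse function theorem, there is $\xi=O(\tau^2)$ such that $f=g+\xi_1\phi+\xi_2$ satisfies $V_B(f)=1$ and $A_B(f)=T^r/l(\tau)$. Then
$$\Phi_{Q_\tau B}(T)^p\le k(\tau)E_B(f)\le\Phi_B(T)^p+C\tau^2.$$
This rules out smaller exponents in both inequalities. ∎
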